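\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,microtype,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\KP}{\textup{\textsc{KP}}}
\newcommand{\ExpEq}{\textup{\textsc{ExpEq}}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{(#1\mid #2)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\title{Wreath products with knapsack in NP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20F10}
\keywords{knapsack, exponent equations, wreath products, computational complexity}

\begin{document}

\begin{abstract}
We show that for every finitely generated group $H$, solvability of exponent equations over $\Z^r\wr H$ is in $\NP$ if and only if it is in $\NP$ over $H$. If torsion and commensurability in $H$ are polynomially bounded, then $\Z^r$ can be replaced by any finitely generated abelian group. No non-abelian group has this property: for a suitable $H$, knapsack for $G\wr H$ is $\NP$-complete for all abelian $G\neq1$ and undecidable for all non-abelian $G$. This answers a question of Bergstr\"a\ss er, Ganardi, and Zetzsche. Finally, under the nondeterministic exponential time hypothesis, knapsack for $G\wr\Z$ is in $\NP$ exactly when $G$ is nilpotent and virtually abelian.
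\end{abstract}

\maketitle

\section{Introduction}

Myasnikov, Nikolaev, and Ushakov \cite{MNU} defined the \emph{knapsack problem} $\KP(G)$ of a finitely generated group $G$. It asks whether an equation $g_1^{x_1}\cdots g_k^{x_k}=g$ can be solved in natural numbers. Allowing several equations and repeated variables gives the problem $\ExpEq(G)$. For wreath products, the main known results are the following.
\begin{itemize}
\item Ganardi, K\"onig, Lohrey, and Zetzsche \cite{GKLZ} proved that effective semilinearity of solution sets passes from $G$ and $H$ to $G\wr H$, at a doubly exponential cost in formula size. They also proved that $\KP(G\wr\Z)$ is $\NP$-complete for abelian $G\ne1$.
\item Figelius, Ganardi, Lohrey, and Zetzsche \cite{FGLZ} obtained $\NP$-completeness of $\ExpEq$ for the groups $\Z^r\wr(\Z^r\wr(\cdots\wr\Z^r))$. They exploit that these groups are orderable, bound the smallest solution exponentially, and then verify a guessed solution.
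\item By the same paper, $\KP(G\wr\Z)$ is $\NP$-complete for finite nilpotent $G\neq 1$ and $\Sigma_2^p$-hard for a large class of non-solvable $G$. Groups such as $S_3\wr\Z$ are covered by neither result.
\item Bergstr\"a\ss er, Ganardi, and Zetzsche \cite{BGZ} characterized decidability of $\KP(G\wr H)$ for $G\ne1$ and infinite $H$. Besides $\ExpEq(G)$, one has to decide a problem $\KP^+(H)$ if $G$ is abelian, and a more general problem $\KP^\pm(H)$ otherwise. They asked whether these two conditions on $H$ really differ.
\end{itemize}

Our main result is a nondeterministic polynomial-time reduction from $\ExpEq(\Z^r\wr H)$ to $\ExpEq(H)$ that works for \emph{every} $H$. It needs no semilinearity, no ordering, and no bound on the size of solutions or on the orders of torsion elements. For abelian $G$ with torsion, we obtain the reduction for $G\wr H$ only under a tameness assumption on $H$. Hyperbolic and virtually special groups satisfy this assumption.

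As in \cite{FGLZ,BGZ}, we view a solution as a collection of progressions in $H$ that cancel each other. Those papers group the progressions by commensurability. In an arbitrary group this is too expensive, since the exponents in a relation $g^s=h^t$ may be too large to write down and progressions may wind around huge finite cycles. The main new step (Proposition~\ref{structure}) shows that any cancellation among $n$ progressions splits into parts that involve only exponents with $n^{O(1)}$ bits, with a bound independent of the group.

We then turn to non-abelian $G$. We construct one group $H$ with $\ExpEq(H)\in\NP$ for which $\KP(G\wr H)$ is undecidable for all non-abelian $G$, which settles the question from \cite{BGZ}. For $H=\Z$, we determine all $G$ with $\KP(G\wr\Z)\in\NP$, assuming the nondeterministic exponential time hypothesis.

\section{Preliminaries}

The groups $G$ and $H$ are always finitely generated. Their elements are given as words over a symmetric generating set, and $|g|$ denotes word length. Elements $g,h$ are \emph{commensurable} if $g^s=h^t$ for some integers $s,t\neq0$. We call $H$ \emph{tame} if there is an increasing polynomial $q$ such that
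\begin{itemize}
\item every torsion element $g$ has $\ord(g)\le q(|g|)$, and
\item commensurable elements $g,h$ of infinite order satisfy $g^s=h^t$ for some $s,t$ with $0<|s|,|t|\le q(|g|+|h|)$.
\end{itemize}
A bound of the second kind is also used in \cite{FGLZ}.

We need two facts from integer programming.
\begin{enumerate}
\item[(IP1)] In fixed dimension, one can decide in polynomial time whether a rational polyhedron contains an integer point \cite{Len}, and count the integer points of a rational polytope \cite{Bar}.
\item[(IP2)] Every solution $v\in\N^k$ of an integer system $Bv=b$ can be written as $v_0+\sum_{j=1}^k\lambda_jv_j$ with $\lambda_j\in\N$. Here $v_0,\dots,v_k\in\N^k$ have bit size polynomial in that of $(B,b)$, and $Bv_0=b$, $Bv_1=\dots=Bv_k=0$.
\end{enumerate}
For (IP2), write $v$ as a convex combination of vertices plus a non-negative combination of at most $k$ integral extreme rays, and take the integer parts of the latter coefficients as the $\lambda_j$; see \cite[Section~17.1]{Sch}.

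By the \emph{nondeterministic exponential time hypothesis} (NETH, cf.~\cite{CGI}) we mean the assertion that unsatisfiability of 3-CNF formulas with $m$ clauses cannot be verified in nondeterministic time $2^{o(m)}$.

\section{Knapsack for groups}

An \emph{exponent expression} over $H$ is a formal product $E=v_0u_1^{x_1}v_1\cdots u_k^{x_k}v_k$ with words $u_i,v_i$ and variables $x_i$ ranging over $\N$. We call $k$ its \emph{depth}. If the $x_i$ are distinct, $E$ is a \emph{knapsack expression}. The problem $\ExpEq(H)$ is:
\begin{description}
\item[Input] Exponent expressions $E_1,\dots,E_n$ over $H$.
\item[Question] Does some valuation satisfy $E_1=\dots=E_n=1$ in $H$?
\end{description}
Its restriction to one knapsack expression is $\KP(H)$.

An \emph{$H$-constraint} is a finite conjunction of exponent equations over $H$ and of linear equations with binary integer coefficients. By means of auxiliary variables, $H$-constraints can use integer variables, inequalities, congruences, and affine forms as exponents.

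Consider a condition on valuations that is specified by some input. We call it \emph{$H$-definable} if a nondeterministic polynomial-time machine, some of whose runs may abort, turns the input into $H$-constraints with two properties:
\begin{description}
\item[Soundness] Every solution of an output satisfies the condition.
\item[Completeness] Every valuation that satisfies the condition extends to a solution of some output.
\end{description}
Conjunctions of polynomially many instances of such a condition are again $H$-definable.

\begin{lem}\label{constraints}
If $\ExpEq(H)\in\NP$, then solvability of $H$-constraints is in $\NP$.
\end{lem}
\begin{proof}
Guess and check vectors $v_0,\dots,v_k$ as in (IP2) for the linear equations. Substitute $v_0+\sum_j\lambda_jv_j$ into the exponent equations. Every power becomes a product of terms $u^{c\lambda}$ and $u^c$, where $c\in\N$ is binary and $\lambda$ is a variable. With fresh variables $y_i$, the equations $u^{y_0}=u^\lambda$ and $u^{y_{i+1}}=u^{y_i}u^{y_i}$ force $u^{y_i}=u^{2^i\lambda}$. So $u^{c\lambda}$ can be replaced by a product of some of the $u^{y_i}$. For $u^c$, start with $u^{y_0}=u$. The result is an instance of $\ExpEq(H)$ of polynomial size.
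\end{proof}

\section{Wreath products}

Let $G^{(H)}$ be the group of finitely supported maps $H\to G$. The wreath product $G\wr H$ is the set $G^{(H)}\times H$ with the multiplication $(f,h)(f',h')=(f'',hh')$, where $f''(a)=f(a)f'(h^{-1}a)$. We write $\tau(f,h)=f$ and $\sigma(f,h)=h$. A word is evaluated by moving a cursor through $H$: letters from $H$ move the cursor, and letters from $G$ are multiplied onto the entry at its current position.

For $R=\Z$ or $R=\Z/m\Z$, we identify $R^{(H)}$ with the group ring $RH$. For $g\in H$ and $x\in\N$, put
\[ [g]_x=1+g+\dots+g^{x-1},\qquad [g]_{-x}=-g^{-x}[g]_x. \]
For all integers $x,a$ we have
\begin{equation}\label{swap}
[g]_x(1-g^a)=(1-g^x)[g]_a .
\end{equation}
A \emph{ray equation} over $RH$ has the form
\begin{equation}\label{ray}
\sum_{i=1}^n c_i\,p_i[g_i]_{x_i}=0,
\end{equation}
where $c_i=\pm1$, the $p_i$ are exponent expressions over $H$, the $g_i$ are words, and the $x_i$ are variables over $\N$. The summands are called \emph{rays}.

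\begin{lem}\label{torays}
If ray equations over $RH$ are $H$-definable, then so are exponent equations over $R\wr H$.
\end{lem}
\begin{proof}
The equation $E=1$ says that $\sigma(E)=1$ and $\tau(E)=0$. The element $\tau(E)$ has one summand for each occurrence of a generator $c=\pm1$ of $R$ in $E$. Suppose the occurrence lies in a power $(u'cu'')^x$, and let $E'$ be the part of $E$ before this power. Then the summand is $c\,\sigma(E'u')[\sigma(u''u')]_x$. An occurrence outside the powers, preceded by $E'$, contributes $c\,\sigma(E')[1]_y$, where we add the equation $y=1$.
\end{proof}

\section{Main results}

We begin with the transfer theorem, which is proved in Section~\ref{sec-transfer}.

\begin{thm}\label{main}
Let $G$ be a finitely generated abelian group and $H$ a finitely generated group. Suppose that $G$ is torsion-free or that $H$ is tame. Then exponent equations over $G\wr H$ are $H$-definable. In particular,
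\[ \ExpEq(G\wr H)\in\NP\iff\ExpEq(H)\in\NP. \]
\end{thm}

For these groups, the first assertion is a form of the closure theorem \cite[Theorem~5.5]{GKLZ} with polynomial overhead. Each solution set over $G\wr H$ is a finite union of projections of solution sets of $H$-constraints of polynomial size.

If $F$ is free of rank $r$ and $N$ is normal in $F$, then $F/[N,N]$ embeds into $\Z^r\wr(F/N)$ \cite{Mag}. This gives:

\begin{cor}
For every normal subgroup $N$ of a finitely generated free group $F$, if $\ExpEq(F/N)\in\NP$, then $\ExpEq(F/[N,N])\in\NP$.
\end{cor}

Recall from \cite[Section~8.3]{GKLZ} that $\KP(G\wr\Z)$ is $\NP$-hard for every $G\neq1$. Together with Theorem~\ref{main} and the two lemmas of Appendix~\ref{app}, this yields:

\begin{cor}
Let $H$ be infinite and hyperbolic or virtually special. Let $G_1,\dots,G_k$ with $k\ge1$ be non-trivial finitely generated abelian groups. Then $\KP$ and $\ExpEq$ are $\NP$-complete for $G_k\wr(\cdots\wr(G_1\wr H))$.
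\end{cor}

The next theorem, proved in Section~\ref{sec-complexity}, shows how far the $\NP$-completeness of $\KP(G\wr\Z)$ extends. Part~(2) is known \cite[Section~3]{BGZ} and is listed to complete the classification.

\begin{thm}\label{classification}
Let $G\ne1$ be finitely generated.
\begin{enumerate}
\item If $G$ is nilpotent and virtually abelian, then $\KP(G\wr\Z)$ and $\ExpEq(G\wr\Z)$ are $\NP$-complete.
\item If $G$ is nilpotent and not virtually abelian, then $\KP(G\wr\Z)$ is undecidable.
\item If $G$ is not nilpotent, then unsatisfiability of 3-CNF formulas with $m$ clauses is many-one reducible to $\KP(G\wr\Z)$ in time $2^{O(\sqrt{m\log m})}$.
\end{enumerate}
Hence, under NETH, $\KP(G\wr\Z)\in\NP$ if and only if $G$ is nilpotent and virtually abelian.
\end{thm}

Although some non-abelian groups occur in part~(1), Theorem~\ref{main} extends to none of them. In Section~\ref{sec-undec} we prove the following, with no complexity assumption.

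\begin{thm}\label{undec}
There is a finitely generated tame group $H$ with $\ExpEq(H)\in\NP$ such that, for every finitely generated $G\neq1$, the problem $\KP(G\wr H)$ is
\begin{enumerate}
\item $\NP$-complete if $G$ is abelian,
\item undecidable, already for expressions of depth $16$, if $G$ is not abelian.
\end{enumerate}
\end{thm}

The problem $\KP^+(H)$ of \cite{BGZ} is a special case of $\ExpEq(H)$. By the main theorem of \cite{BGZ}, decidability of $\KP^\pm(H)$ implies that of $\KP(S_3\wr H)$. Therefore:

\begin{cor}
There is a finitely generated group $H$ such that $\KP^+(H)$ is in $\NP$ and $\KP^\pm(H)$ is undecidable.
\end{cor}

\section{Transfer: Proof of Theorem~\ref{main}}\label{sec-transfer}

\subsection{Vanishing sums of rays}

In this subsection, $H$ is arbitrary. We fix elements $p_i,g_i\in H$, signs $c_i$, and numbers $x_i\in\N$ such that the rays $f_i=c_ip_i[g_i]_{x_i}$ satisfy
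\[ f_1+\dots+f_n=0\quad\text{in }\Z H. \]
Let $L_i=p_i\langle g_i\rangle$ and $f_I=\sum_{i\in I}f_i$. A number is \emph{small} if it has $n^{O(1)}$ bits, with absolute constants.

\begin{prop}\label{structure}
One can partition $[1,n]$ into \emph{classes} $C$, partition the set of classes into \emph{blocks} $B$, and choose $z_C\in H$ and $e_C\in\Z H$, such that:
\begin{enumerate}
\item[(a)] For $i\in C$ we have $z_C=g_i^{a_i}$ with a small $a_i\ne0$. The group $K_B=\langle z_C\rangle$ is the same for all $C\in B$.
\item[(b)] Each $e_C$ is supported on at most $4n^2$ points of $\bigcup_iL_i$, and $\sum_Ce_C=0$.
\item[(c)] $(f_C-e_C)(1-z_C)=0$ for every class $C$.
\item[(d)] $\sum_{C\in B}(f_C-e_C)=0$ for every block $B$.
\end{enumerate}
\end{prop}

We work in $\mathbb{R}H$ with the standard inner product $\ip{\cdot}{\cdot}$, its norm $\|\cdot\|$, and the norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$. A \emph{$z$-orbit} is a coset $h\langle z\rangle$. If $z$ has finite order $d$, let $\eps_z=[z]_d/d$, so that $f\eps_z$ arises from $f$ by averaging over each $z$-orbit. If $z$ has infinite order, let $\eps_z=0$.

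A \emph{bundle} is a non-empty set $I\subseteq[1,n]$ together with an element $z_I$ and integers $b_i\neq0$ such that $g_i^{b_i}=z_I$ for all $i\in I$. Its \emph{weight} is $b_I=\max_{i\in I}|b_i|$. The vector
\[ v_I=f_I-f_I\eps_{z_I} \]
measures how far $f_I$ is from being $z_I$-invariant. It is supported on $\bigcup_{i\in I}L_i$, which is a union of at most $nb_I$ many $z_I$-orbits. Moreover,
\begin{equation}\label{norms}
\|v_I\|_\infty\le n,\qquad \|v_I(1-z_I)\|_1\le2nb_I,\qquad \|v_I\|_1\le2\|v_I\|^2 .
\end{equation}
The first bound holds because the values of $f_i$ on $L_i$ differ by at most $1$. The second follows from $v_I(1-z_I)=f_I(1-z_I)$ and \eqref{swap}. The third is checked orbit by orbit. On an infinite orbit, $v_I$ is integer-valued. On a finite orbit, let $Y,Y'$ be the values of $f_I$ at two independent uniformly chosen points. They are integers, so
\[ \mathbb{E}|Y-\mathbb{E}Y|\le\mathbb{E}|Y-Y'|\le\mathbb{E}(Y-Y')^2=2\,\mathbb{E}(Y-\mathbb{E}Y)^2. \]

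We first show that two correlated bundles can be merged. It is essential that the new weight is linear in each of the old ones, since this keeps weights small through $n$ merges. Put
\[ \kappa=2^{12}n^4,\qquad\alpha=\kappa^n,\qquad\beta=16n^4\alpha. \]

\begin{lem}\label{merge}
Let $I,J$ be disjoint bundles and $S\ge8n^4\kappa b_Ib_J$. Suppose that $\|v_I\|^2,\|v_J\|^2\le S$ and $|\ip{v_I}{v_J}|\ge S/(2n)$. Then $I\cup J$ can be made into a bundle of weight at most $\kappa b_Ib_J$.
\end{lem}
\begin{proof}
Consider the subgroup $\Lambda=\{(s,t)\mid z_I^s=z_J^t\}$ of $\Z^2$ and the function
\[ F(s,t)=\ip{v_Iz_I^s}{v_Jz_J^t}=\ip{v_Iz_I^sz_J^{-t}}{v_J}. \]
Two pairs give the same element $z_I^sz_J^{-t}$ exactly if they are congruent modulo $\Lambda$. In particular, $F$ is $\Lambda$-periodic. Give $(s,t)$ the length $b_I|s|+b_J|t|$. By \eqref{norms}, $F$ is Lipschitz with constant $2n^2$ for this length. Hence on the ball of radius $\rho=S/(8n^3)$ around $0$, the function $F$ has constant sign and $|F|\ge S/(4n)$. This has two consequences.

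First, the ball meets at most $16nS$ cosets of $\Lambda$, because
\[ \sum_{h\in H}|\ip{v_Ih}{v_J}|\le\|v_I\|_1\|v_J\|_1\le4S^2 . \]

Second, the vectors of $\Lambda$ in the ball are collinear. Suppose two of them were linearly independent. Rounding coordinates with respect to them shows that every coset of $\Lambda$ meets the ball. So $F$ is positive everywhere or negative everywhere. But $\Lambda$ then has finite index, so $z_I$ has finite order $d$. Now $v_I\eps_{z_I}=0$ gives $\sum_{s=0}^{d-1}F(s,0)=0$, a contradiction.

The box $|s|\le\rho/(4b_I)$, $|t|\le\rho/(4b_J)$ lies in the ball, has diameter at most $\rho$, and contains at least $\rho^2/(16b_Ib_J)$ integer points. Some coset of $\Lambda$ therefore contains
\[ k\ge\frac{\rho^2}{256\,nS\,b_Ib_J}=\frac{2\rho}{\kappa b_Ib_J}\ge2 \]
of these points. They lie on a line, so two of them are at distance at most $\rho/(k-1)\le\kappa b_Ib_J$. Their difference is a non-zero $(s,t)\in\Lambda$ with $|s|\le\kappa b_J$ and $|t|\le\kappa b_I$.

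If $t=0$, then $\ord(z_I)\le\kappa b_J$, so $v_I$ is supported on at most $n\kappa b_Ib_J$ points. This gives $|F(0,0)|\le n^3\kappa b_Ib_J<S/(2n)$, which is false. The case $s=0$ is symmetric. Hence we can take $z_{I\cup J}=z_I^s=z_J^t$.
\end{proof}

\begin{lem}\label{bundles}
There is a partition of $[1,n]$ into bundles $I$ with $b_I\le\alpha$ and $\|v_I\|^2\le\beta$.
\end{lem}
\begin{proof}
We first show that every partition into bundles of weight at most $\alpha$ satisfies
\begin{equation}\label{total}
\Big\|\sum_Iv_I\Big\|\le2n\sqrt\alpha .
\end{equation}
Let $u_i=f_i-f_i\eps_{g_i}$. For every left coset $X$ of a finite subgroup $K$ of $H$, we have
\begin{equation}\label{discrepancy}
|\ip{u_i}{1_X}|\le1 .
\end{equation}
Indeed, $\{s\mid p_ig_i^s\in X\}$ is empty or a coset of $\{s\mid g_i^s\in K\}$. If $g_i$ has infinite order, this set has at most one element. If $g_i$ has finite order and the set is a residue class modulo $d$, then $c_i\ip{u_i}{1_X}$ is the number of its elements in $[0,x_i-1]$ minus $x_i/d$.

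Let $u=\sum_iu_i$, so $\|u\|_\infty\le n$. Since $\sum_if_i=0$, we have $u=-\sum_if_i\eps_{g_i}$. Thus $u=\sum_j\lambda_j1_{L_j}$ for some $r\le n$ finite sets $L_j$ whose indicator functions are linearly independent. Evaluate this equation at $r$ points where these functions form an invertible matrix. Cramer's rule gives $|\lambda_j|\le n\cdot n!$. By \eqref{discrepancy},
\[ \|u\|^2=\sum_j\lambda_j\ip{u}{1_{L_j}}\le n^3\,n!\le\alpha. \]
For $i\in I$, the set $L_i$ consists of at most $\alpha$ many $z_I$-orbits, so \eqref{discrepancy} also gives $\|u_i\eps_{z_I}\|^2\le\alpha$. Finally, $\eps_{g_i}\eps_{z_I}=\eps_{g_i}$ implies $v_I=\sum_{i\in I}(u_i-u_i\eps_{z_I})$. This proves \eqref{total}.

Now take a partition into as few bundles as possible subject to $b_I\le\kappa^{|I|-1}$. The partition into singletons shows that one exists. Choose $I$ with $S=\|v_I\|^2$ maximal, and suppose $S>\beta$. By \eqref{total}, we have $|\ip{v_I}{\sum_Jv_J}|\le S/2$. So $|\ip{v_I}{v_J}|\ge S/(2n)$ for some $J\ne I$. Since $\kappa b_Ib_J\le\kappa^{|I\cup J|-1}\le\alpha$, Lemma~\ref{merge} applies and contradicts minimality.
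\end{proof}

The next lemma is modelled on B.~H.~Neumann's argument for coverings of groups by cosets \cite{Neu}.

\begin{lem}\label{blocks}
Let $\psi_1,\dots,\psi_k\in\Z H$ have sum zero. Suppose that $\psi_j$ is invariant under right multiplication by a subgroup $K_j$ and is supported on at most $T\ge1$ left cosets of $K_j$. Then $[1,k]$ can be partitioned into blocks $B$ such that $\sum_{j\in B}\psi_j=0$ and $\bigcap_{l\in B}K_l$ has index at most $(kT)^k$ in each $K_j$ with $j\in B$.
\end{lem}
\begin{proof}
Partition $[1,k]$ into minimal non-empty sets $B$ with sum zero. Singletons cause no problem. If $|B|\ge2$, then each $\psi_j$ with $j\in B$ is non-zero, so $K_j$ is finite. Fix $j\in B$, start with $I=\{j\}$, and write $K=\bigcap_{l\in I}K_l$. As long as some $l\in B\setminus I$ has $[K:K\cap K_l]\le kT$, add it to $I$. At the end, $[K_j:K]\le(kT)^k$.

For each remaining $l\in B\setminus I$, the support of $\psi_l$ meets any left coset of $K$ in fewer than $|K|/k$ points. So each such coset contains a point where all these $\psi_l$ vanish, and $\sum_{l\in I}\psi_l$ vanishes there too. This sum is $K$-invariant, hence zero. Minimality gives $I=B$.
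\end{proof}

\begin{proof}[Proof of Proposition~\ref{structure}]
Take the bundles from Lemma~\ref{bundles}.

\medskip\noindent\emph{Step 1: Splitting off invariant parts.}
Let $\psi_I$ be obtained by rounding the values of $f_I\eps_{z_I}$ to the nearest integer, with ties rounded down. Put $e_I=f_I-\psi_I$. Then $\psi_I$ is $z_I$-invariant and supported on $\bigcup_{i\in I}L_i$. Wherever $e_I\neq0$ we have $|v_I|\ge1/2$, so $|\supp(e_I)|\le4\beta$.

Apply Lemma~\ref{blocks} with $T=4n\beta$ to the functions $\psi_I$, with the groups $\langle z_I\rangle$, together with $\sum_Ie_I$, with the trivial group. Every $I$ in the block of $\sum_Ie_I$ satisfies $\ord(z_I)\le\gamma:=((n+1)T)^{n+1}$. For these $I$, redefine $e_I=f_I$ and $\psi_I=0$. We now have $\sum_Ie_I=0$.

\medskip\noindent\emph{Step 2: The remainders lie near the ends of the rays.}
Let $\theta=2\alpha\gamma$, which is small, and let
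\[ N_i=\{p_ig_i^s\mid|s|\le\theta\}\cup\{p_ig_i^{x_i+s}\mid|s|\le\theta\}. \]
We claim that $\supp(e_I)\subseteq\bigcup_{i\in I}N_i$. If $\ord(z_I)\le\gamma$, then $N_i=L_i$ and the claim is clear. Otherwise $|\supp(e_I)|\le4\beta\le\gamma$. For $h\in\supp(e_I)$, there is then a $k\in[1,\gamma]$ with $e_I(hz_I^k)\ne e_I(hz_I^{k-1})$. So $hz_I^k$ lies in the support of $e_I(1-z_I)=f_I(1-z_I)$. By \eqref{swap}, it equals $p_ig_i^s$ or $p_ig_i^{x_i+s}$ with $i\in I$ and $|s|\le\alpha$. Hence $h\in N_i$.

\medskip\noindent\emph{Step 3: Classes.}
Join $i$ and $j$ by an edge if $g_i^s=g_j^t$ for some $s,t$ with $0<|s|,|t|\le2\theta$. The classes are the connected components of this graph. Every bundle lies inside one class, and we put $e_C=\sum_{I\subseteq C}e_I$.

Each $N_i$ is a union of two segments. If a segment of $N_i$ and a segment of $N_j$ share two points $h\neq h'$, then $h^{-1}h'$ witnesses an edge between $i$ and $j$. Thus $|N_i\cap N_j|\le4$ whenever $i$ and $j$ lie in different classes. Since $e_C=-\sum_{C'\ne C}e_{C'}$, Step~2 yields (b).

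\medskip\noindent\emph{Step 4: Blocks.}
Induction along a spanning tree of $C$ gives an element that is a power of every $g_i$, $i\in C$, with a non-zero exponent of absolute value at most $(2\theta)^n$. Raise it to the power $\prod_{i\in C}b_i$ and call the result $z'_C$. The exponents are still small, and $z'_C\in\langle z_I\rangle$ for all $I\subseteq C$. So $f_C-e_C=\sum_{I\subseteq C}\psi_I$ is $z'_C$-invariant and supported on a small number of $z'_C$-orbits.

The functions $f_C-e_C$ have sum zero. Lemma~\ref{blocks} provides blocks that satisfy (d), and $K_B=\bigcap_{C\in B}\langle z'_C\rangle$ has small index $k_C$ in $\langle z'_C\rangle$. With $z_C=(z'_C)^{k_C}$, we obtain (a) and (c).
\end{proof}

\subsection{Short sums}

From now on, $R$ is $\Z$ or a fixed ring $\Z/m\Z$. A \emph{short sum} is an expression
\[ \Psi=\sum_{i=1}^kw_i\,p_i[g_i]_{\ell_i}, \]
where the $w_i$ are integer affine forms in the variables, the $p_i$ are exponent expressions, the $g_i$ are words, and the lengths $\ell_i\in\N$ are \emph{constants} written in binary. Negative lengths can be absorbed into $w_i$ and $p_i$. A \emph{point} is a summand with $g_i$ empty and $\ell_i=1$. We write every summand with empty $g_i$ as a point, moving $\ell_i$ into $w_i$.

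Let $z$ be a power of a word with a binary exponent, and let $K=\langle z\rangle$. We write $\Psi\equiv_K0$ if the coefficients of $\Psi$ add up to zero in $R$ on every left coset of $K$. For $z=1$, this just means $\Psi=0$. A valuation determines the sets
\[ M_{ij}=\{(s,t)\in[0,\ell_i-1]\times[0,\ell_j-1]\mid p_ig_i^sK=p_jg_j^tK\}. \]
We call a subset of $\Z^2$ \emph{$Q$-thin} if it has at most one element, or is an arithmetic progression whose difference has two non-zero entries of absolute value at most $Q$.

\begin{lem}\label{short}
There is a nondeterministic polynomial-time machine that, given $\Psi$, $z$, and a unary number $Q$, outputs $H$-constraints with the following properties.
\begin{enumerate}
\item Every output implies $\Psi\equiv_K0$.
\item Suppose $z$ commutes with all $g_i$, and consider a valuation with $\Psi\equiv_K0$. If $R$ is finite, suppose also that all $M_{ij}$ are $Q$-thin. Then the valuation extends to a solution of some output.
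\end{enumerate}
\end{lem}
\begin{proof}
The machine outputs the equations $g_iz=zg_i$, so we may assume that they hold. Then $\Gamma_{ij}=\{(s,t)\mid g_i^sK=g_j^tK\}$ is a subgroup of $\Z^2$. The set $M_{ij}$ is empty or the intersection of a coset of $\Gamma_{ij}$ with the box $[0,\ell_i-1]\times[0,\ell_j-1]$. In this description we can replace $\Gamma_{ij}$ by the subgroup generated by the differences of elements of $M_{ij}$. The Hermite normal form of that subgroup has polynomial bit size.

For each pair $i,j$, the machine guesses a set $M'_{ij}$. It is empty or the intersection of the box with $b+\Z d+\Z d'$, for vectors $b,d,d'$ of polynomial bit size. In the latter case, the machine outputs
\[ p_ig_i^{b_1}=p_jg_j^{b_2}z^{y},\qquad g_i^{d_1}=g_j^{d_2}z^{y'},\qquad g_i^{d'_1}=g_j^{d'_2}z^{y''} \]
with fresh integer variables $y,y',y''$. These equations imply $M'_{ij}\subseteq M_{ij}$, and they can be satisfied with $M'_{ij}=M_{ij}$.

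On the pairs $(i,s)$ with $0\le s<\ell_i$, let $(i,s)\sim(j,t)$ mean $(s,t)\in M'_{ij}$. The machine aborts unless $\sim$ is an equivalence relation. This can be tested by (IP1). Indeed, by Smith normal form, both membership and non-membership in a lattice coset are expressed by a bounded number of integer programs in a bounded number of variables. Moreover, a violation of the axioms involves at most three pairs $(i,s)$.

Define the \emph{value} of a $\sim$-class as the sum of $w_j$ over its members $(j,t)$. If all values are zero in $R$, then $\Psi\equiv_K0$. The converse holds when $M'_{ij}=M_{ij}$ for all $i,j$. It remains to express that all values vanish.

\medskip\noindent\emph{Case 1: $R=\Z$.}
Let $X$ be the matrix with one row for each $\sim$-class, whose entry in column $j$ counts the members $(j,t)$ of that class. The condition is $Xw=0$, which is equivalent to $X^{\mathsf T}Xw=0$. The matrix $X^{\mathsf T}X$ has size $k\times k$, and its entries are the numbers $|M'_{ij}|$. The machine computes them by (IP1) and outputs these $k$ linear equations.

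\medskip\noindent\emph{Case 2: $R=\Z/m\Z$.}
The machine only guesses $Q$-thin sets $M'_{ij}$. It also guesses the residues of the $w_j$ modulo $m$ and outputs the corresponding congruences. The value of the class of $(i,s)$ is $\sum_jw_j1_{P_{ij}}(s)$, where the progression $P_{ij}$ is the first projection of $M'_{ij}$.

Cut $[0,\ell_i-1]$ at the ends of the $P_{ij}$. On each of the $O(k)$ resulting intervals, the value is a sum of at most $k$ periodic functions of $s$ with periods at most $Q$. Such a sum obeys a monic linear recurrence of order at most $kQ$ (cf.~\cite[Theorem~8.2]{GKLZ}). So it suffices to test the first $kQ$ positions of each interval.
\end{proof}

\subsection{Certificates for ray equations}

\begin{prop}\label{raysdefinable}
Ray equations over $RH$ are $H$-definable if $R=\Z$ or if $H$ is tame.
\end{prop}
\begin{proof}
Consider \eqref{ray}, and again write $f_i$ for its summands.

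\medskip\noindent\emph{Case 1: $R=\Z$.}
The machine guesses classes, blocks, small numbers $a_i\ne0$, and numbers $0\le r_i<|a_i|$. It outputs $x_i=|a_i|y_i+r_i$ with fresh variables $y_i$. For each class $C$, let $z_C$ stand for $g_i^{a_i}$ with $i=\min C$. Let $e_C$ stand for a sum of $4n^2$ points $w\,p_ig_i^s$, each with a guessed index $i$ and fresh integer variables $w,s$.

The machine outputs $g_i^{a_i}=z_C$ for $i\in C$. For any two classes $C,C'$ in one block $B$, it outputs $z_C=z_{C'}^{y}$ with a fresh integer variable $y$. Thus $K_B=\langle z_C\rangle$ is well defined. Finally, it applies Lemma~\ref{short} to the following conditions on short sums:
\begin{align}
\sum_Ce_C&=0,\label{c1}\\
\sum_{i\in C}c_i(p_i-p_ig_i^{x_i})[g_i]_{a_i}-e_C+e_Cz_C&=0&&\text{for each }C,\label{c2}\\
\sum_{C\in B}\Big(\sum_{i\in C}c_ip_i\big(y_i[g_i]_{|a_i|}+[g_i]_{r_i}\big)-e_C\Big)&\equiv_{K_B}0&&\text{for each }B.\label{c3}
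\end{align}
By \eqref{swap}, condition \eqref{c2} says that $(f_C-e_C)(1-z_C)=0$. Since $g_i^{a_i}\in K_B$, condition \eqref{c3} says that $\Psi_B\equiv_{K_B}0$, where $\Psi_B=\sum_{C\in B}(f_C-e_C)$. Note that $K_B$ commutes with the $g_i$ occurring in \eqref{c3}. Completeness thus follows from Proposition~\ref{structure} and Lemma~\ref{short}(2).

For soundness, observe that $\Psi_B$ is finitely supported, is constant on each left coset of $K_B$, and has sum zero on each of them. Over $\Z$, this forces $\Psi_B=0$. Hence $\sum_if_i=\sum_B\Psi_B+\sum_Ce_C=0$.

\medskip\noindent\emph{Case 2: $R=\Z/m\Z$ and $H$ is tame.}
Let $Q\ge2$ be a polynomially bounded integer with $Q\ge q(2\max_i|g_i|)$, measuring the $g_i$ as words. We first remove torsion. For each $i$, the machine may guess $0\le r<d\le Q$, output $g_i^d=1$ and $x_i=dy+r$ with a fresh $y$, and replace $f_i$ by the $d+r$ rays
\[ \sum_{s=0}^{d-1}c_ip_ig_i^s[1]_y+\sum_{s=0}^{r-1}c_ip_ig_i^s[1]_1 . \]
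It then proceeds as in Case~1, with two changes. The $a_i$ must be multiples of $Q!$, of absolute value at most $Q!\,Q^n$. Also, each summand of \eqref{c3} with non-empty $g_i$ is cut into two summands of length at most $|a_i|/2$.

By tameness, each $z_C$ is trivial or has infinite order. So $K_B$ is trivial or infinite. In both cases the three properties of $\Psi_B$ above again force $\Psi_B=0$, which proves soundness.

For completeness, we may assume that each $g_i$ is the empty word or has infinite order. Take the commensurability classes as classes, and make each class a block. Suitable $a_i$ exist by tameness. If $i$ and $j$ lie in different classes, then $p_i\langle g_i\rangle$ and $p_j\langle g_j\rangle$ share at most one point. So $f_C=-\sum_{C'\ne C}f_{C'}$ is supported on at most $n^2$ points, and $e_C=f_C$ satisfies \eqref{c1}--\eqref{c3}.

It remains to check thinness. Suppose first that one of two summands is a point. The other is a point too, or runs through pairwise distinct cosets of $K$. So the associated set $M$ has at most one element. Now take two summands with bases $g_i,g_j$ of infinite order in a class $C$. The group $\{(s,t)\mid g_i^s=g_j^t\}$ is generated by one vector, whose entries are non-zero and at most $Q$ in absolute value. This settles \eqref{c2}. In \eqref{c3}, a difference $(s,t)$ of two elements of $M$ satisfies $g_i^s=g_j^tz_C^y$ for some $y\in\Z$, and $|s/a_i|,|t/a_j|<1/2$. Raising to the power $a_ia_j$ gives $y=s/a_i-t/a_j$. Hence $y=0$, and $M$ is again $Q$-thin.
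\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $G=R_1\times\dots\times R_r$ with cyclic $R_j$. An equation holds in $G\wr H$ exactly if its images hold in all $R_j\wr H$. So it is $H$-definable by Lemma~\ref{torays} and Proposition~\ref{raysdefinable}. Lemma~\ref{constraints} gives one implication of the equivalence. The other holds because $H$ is a subgroup of $G\wr H$.
\end{proof}

\section{Complexity: Proof of Theorem~\ref{classification}}\label{sec-complexity}

In this section and the next, $t$ denotes the generator of the right factor $\Z$.

\subsection{Nilpotent groups}

For knapsack expressions in the usual encoding, the $\NP$ bound that results from the next proposition is \cite[Theorem~2]{FGLZ}. We need systems, and in Section~\ref{sec-undec} also binary positions.

\begin{prop}\label{nilpotent}
Let $P$ be a finite nilpotent group. Exponent equations over $P\wr\Z$ are $\Z$-definable, even if their words may contain letters $t^sct^{-s}$ with $c\in P$ and $s$ written in binary.
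\end{prop}
\begin{proof}
Since $P$ is a direct product of $p$-groups, we may assume that it is a $p$-group. Then the augmentation ideal of $\mathbb{F}_pP$ is nilpotent. Fix $k$ such that its $k$-th power is zero.

Consider an equation $E=1$. The condition $\sigma(E)=0$ is linear. In a power $u^x$ with $\sigma(u)=0$ we have $u^{|P|}=1$, so we guess $x$ modulo $|P|$ and replace the power by a word. We also guess which other exponents are zero, and delete those powers. Here and below, guesses are enforced by linear constraints.

Each occurrence $i$ of a letter $t^sc_it^{-s}$ now multiplies $c_i$ onto the positions of a non-empty finite progression $X_i\subseteq\Z$. The ends of $X_i$ are affine forms, and its difference $d_i\ge1$ is bounded by the number of letters of $E$.

The occurrences can be numbered so that every position is visited in increasing order (cf.~\cite[Lemma~7.2]{GKLZ}). To see this, consider a power $u^x$ with $\sigma(u)=d\neq0$ that starts at position $a$. A letter that acts on $a+o$ in iteration $0$ acts on $h$ in iteration $(h-a-o)/d$. So we sort the letters of $u$ by decreasing $o/d$, breaking ties by their order in $u$.

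Put $X_I=\bigcap_{i\in I}X_i$. For every position $h$, we have in $\mathbb{F}_pP$
\[ \tau(E)(h)=\prod_i\big(1+1_{X_i}(h)(c_i-1)\big)=1+\sum_{0<|I|<k}1_{X_I}(h)\prod_{i\in I}(c_i-1). \]
There are polynomially many sets $I$ in this sum, and $d_I=\operatorname{lcm}\{d_i\mid i\in I\}$ is polynomially bounded for each of them. Guess the order of all ends of the $X_i$, the residue of $X_i$ modulo $d_i$, and which $X_I$ are empty. Linear constraints then determine the first element $b_I$ and the size $y_I$ of each non-empty $X_I$, and $1_{X_I}=t^{b_I}[t^{d_I}]_{y_I}$.

Comparing the $|P|$ coordinates of $\mathbb{F}_pP$ turns $\tau(E)=1$ into $|P|$ ray equations over $\mathbb{F}_p\langle t\rangle$, where a coefficient in $[0,p-1]$ is realized by repeating a ray. Since $\Z$ is tame, Proposition~\ref{raysdefinable} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}(1)]
The torsion elements of $G$ form a finite normal subgroup $T$. The quotient $G/T$ is torsion-free, nilpotent, and virtually abelian, hence abelian. Let $N$ be a torsion-free normal subgroup of finite index in $G$. Then $G$ embeds into $G/T\times G/N$. By Theorem~\ref{main} and Proposition~\ref{nilpotent}, exponent equations over $G\wr\Z$ are $\Z$-definable. Since $\Z$-constraints are linear systems, $\ExpEq(G\wr\Z)$ is in $\NP$. Hardness is from \cite{GKLZ}.
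\end{proof}

\subsection{Non-nilpotent groups}

We encode assignments by Chinese remaindering and conjunctions by commutators, as in \cite{LW,FGLZ}. In a solvable group the commutators may be exponentially long. We compensate by letting one periodic sequence check many clauses. A similar balancing is used for equations over finite solvable groups in \cite{Wei}.

\begin{proof}[Proof of Theorem~\ref{classification}(3)]
Let $\varphi$ have $m\ge2$ clauses. Assign to its variables $v$ distinct primes $p_v\le m^{O(1)}$. A number $h\in\N$ encodes the assignment that makes $v$ true exactly if $p_v$ divides $h$. Every assignment is encoded by some number.

Let $k=\lceil\sqrt{m\log m}\rceil$, and write $\varphi=\varphi_1\wedge\dots\wedge\varphi_k$ with at most $\lceil m/k\rceil$ clauses in each $\varphi_j$. As a function of $h$, the truth value of $\varphi_j$ has a period of size $m^{O(\lceil m/k\rceil)}=2^{O(k)}$.

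Let $\Sigma$ generate $G$. Since $G$ is not nilpotent, some left-normed commutator $[a_1,\dots,a_k]$ with all $a_j\in\Sigma$ is non-trivial. We use all of these commutators at once. In the direct power $G^{\Sigma^k}$, let $b_j$ have the entry $a_j$ in the coordinate $(a_1,\dots,a_k)$. Then $[b_1,\dots,b_k]\neq1$.

Put $\chi_j(h)=b_j$ if $h$ satisfies $\varphi_j$, and $\chi_j(h)=1$ otherwise. The pointwise commutator $[\chi_1,\dots,\chi_k]$ is trivial exactly if $\varphi$ is unsatisfiable. Expand it into a product $\xi_1\cdots\xi_L$ of $L=2^{O(k)}$ factors of the form $\chi_j^{\pm1}$. If $d$ is the period of $\xi_l$, let
\[ u_l=\xi_l(0)\,t\,\xi_l(1)\,t\cdots\xi_l(d-1)\,t . \]
Take non-trivial markers $\mu_1,\dots,\mu_{L-1},\eta_1,\dots,\eta_L$, each in its own additional copy of $G$, and put $\mu_0=\mu_L=1$. Then
\[ E=\prod_{l=1}^L\Big(u_l\,u_l^{x_l}\,\mu_{l-1}^{-1}\mu_l\,(t^{-1})^{y_l}\,\eta_l\Big)\cdot(\eta_1\cdots\eta_L)^{-1} \]
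is a knapsack expression over $G^r\wr\Z$, where $r=2^{O(k)}$.

The cursor ends at $0$ and all $\eta_l$ cancel exactly if each of the $L$ factors starts and ends at $0$. In that case, the $\mu_l$ cancel exactly if all factors turn around at the same position $M$. The possible values of $M$ are the positive common multiples of the periods. What remains is the restriction of $\xi_1\cdots\xi_L$ to $[0,M-1]$. Hence $E=1$ is solvable if and only if $\varphi$ is unsatisfiable.

Finally, embed $G^r\wr\Z$ into $G\wr\Z$ as in \cite{FGLZ}: send $t$ to $t^r$, and send a letter $a$ of the $j$-th copy of $G$ to $t^jat^{-j}$, for $0\le j<r$. The whole construction takes time $2^{O(k)}$.
\end{proof}

\section{Undecidability: Proof of Theorem~\ref{undec}}\label{sec-undec}

A non-abelian left factor can test that an element of $H$ is \emph{not} trivial. We hide an undecidable set in commutation relations that fail only for very large exponents, where small solutions of equations do not notice the failure. The group is a diagonal product of lamplighter groups, of the kind studied by Brieussel and Zheng \cite{BZ}. For decision problems in related central extensions of lamplighter groups, see \cite{Bod}.

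Let $D$ be the dihedral group of order $8$, generated by involutions $\bar a,\bar b$. Let $F$ be free on $a,b,t$. For $s\ge1$, define $\phi_s\colon F\to D\wr\Z$ by
\[ \phi_s(a)=\bar a,\qquad\phi_s(b)=t^s\bar bt^{-s},\qquad\phi_s(t)=t. \]
Put $w_x=(t^xat^{-x}b)^2$. Then $\phi_s(w_x)$ has order two if $x=s$, and is trivial otherwise.

\begin{lem}\label{far}
If $\phi_r(w)=1$ for some $r$, then $\phi_s(w)=1$ for all $s\ge|w|$.
\end{lem}
\begin{proof}
The exponent sum of $t$ in $w$ is zero. Abelianizing $D$ shows that, at each cursor position, $w$ reads an even number of letters $a^{\pm1}$ and an even number of letters $b^{\pm1}$. Under $\phi_s$ with $s\ge|w|$, no position receives both $\bar a$ and $\bar b$.
\end{proof}

Fix an undecidable, recursively enumerable set $U\subseteq\N$ with $0\in U$. There is a sequence $(i_k)_{k\ge0}$ with range $U$ and $i_k\le k$ that is computable in time polynomial in $k$. Namely, decode $k$ as a pair $(i,j)$, and output $i$ if $i$ is accepted within $j$ steps, and $0$ otherwise. Let
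\[ T_0=1,\qquad T_{k+1}=2^{T_k},\qquad s_k=2^{i_k}(2T_k+1), \]
and define
\[ H_0=F\Big/\bigcap_k\ker\phi_{s_k},\qquad H=H_0\times\Z^3 . \]
In $H_0$ we have $w_x^2=1$ for all $x$, and
\begin{equation}\label{coding}
i\in U\iff w_{2^i(2y+1)}\ne1\text{ for some }y\in\N .
\end{equation}

\begin{lem}\label{Hnp}
$\ExpEq(H)$ is in $\NP$.
\end{lem}
\begin{proof}
Let $\mathcal E$ be a system of size $n$. For $k\ge2$, let $\mathcal E_k$ consist of the images of $\mathcal E$ under $\phi_{s_0},\dots,\phi_{s_k}$ and under the projection to $\Z^3$. With the $s_j$ in binary, its size is polynomial in $n\log T_k$, where logarithms are to base $2$. By Proposition~\ref{nilpotent} and (IP2), solvability of $\mathcal E_k$ can be verified in nondeterministic time polynomial in this size. For the same reason, there is a constant $c$ such that a solvable $\mathcal E_k$ has a solution under which every expression of $\mathcal E$ becomes a word of length at most $2^{(n\log T_k)^c}$.

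Take the least $k\ge2$ with $T_k\ge(n\log T_k)^c$. By minimality, $\log T_k=T_{k-1}$ is polynomially bounded in $n$. For $j>k$ we have $s_j>2^{T_k}$. So by Lemma~\ref{far}, the solution just described also satisfies the images of $\mathcal E$ under all these $\phi_{s_j}$. Therefore $\mathcal E$ is solvable if and only if $\mathcal E_k$ is.
\end{proof}

\begin{lem}\label{Htame}
$H$ is tame.
\end{lem}
\begin{proof}
Let $\pi\colon H\to\Z^4$ record the exponent sum of $t$ and the $\Z^3$-component. Its kernel has exponent $4$, which bounds the orders of torsion elements.

Let $g,h$ be commensurable and of infinite order. Then $\pi(g)$ and $\pi(h)$ are non-zero and proportional. After passing to powers with exponents of absolute value at most $|g|+|h|$, we have $\pi(g)=\pi(h)$ and $g^k=h^k$ for some $k\ge1$. If the exponent sum $d$ of $t$ is zero, then $g^4=h^4$. Otherwise $g=h$, because $(f,d)^k=(f',d)^k$ in $D\wr\Z$ implies $f=f'$. To see this, compare the two powers at the least position (if $d>0$) or the greatest position (if $d<0$) where $f$ and $f'$ differ.
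\end{proof}

\begin{proof}[Proof of Theorem~\ref{undec}]
Part (1) follows from Lemmas~\ref{Hnp} and~\ref{Htame}, Theorem~\ref{main}, and the $\NP$-hardness of $\KP(G\wr\Z)$.

For (2), fix non-commuting $u,v\in G$. Given $i\in\N$, put $r=t^{2^i}$. With the standard basis $e_1,e_2,e_3$ of $\Z^3$, let
\[ W_1=(r^2,e_1)^{y_1}\,ra\,(r^{-2},e_2-e_1)^{y_2}\,r^{-1}b\,(r^2,e_3-e_2)^{y_3}\,ra\,(r^{-2},-e_3)^{y_4}\,r^{-1}b . \]
The $\Z^3$-component of $W_1$ vanishes exactly if all four variables have the same value $y$. In that case $W_1=w_{2^i(2y+1)}$. Let $W_2,W_3,W_4$ be copies of $W_1$ with fresh variables and with all $\Z^3$-components replaced by $0$. Then
\[ E=u\,W_1\,v\,W_2\,u^{-1}\,W_3\,v^{-1}\,W_4 \]
is a knapsack expression of depth $16$ over $G\wr H$. We claim that $E=1$ is solvable if and only if $i\in U$.

Suppose $i\in U$. Choose $y$ as in \eqref{coding} and give this value to all variables. Every $W_j$ becomes the same involution $w\neq1$. So $E$ becomes the commutator of $u$ and $wvw^{-1}$. It is trivial, because these two elements are supported at different positions.

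Conversely, take a solution. Group the four letters $u,v,u^{-1},v^{-1}$ by the position where they are placed. The product in each group must be trivial. No letter can be alone, and not all four can be together. Nor can $u$ be paired with $v^{\pm1}$, since $u$ and $v$ would then commute. So $u$ and $u^{-1}$ share a position, and $v$ is placed elsewhere. This means $W_1W_2=1$ and $W_1\ne1$. The first condition forces the $\Z^3$-component of $W_1$ to vanish. By the second condition and \eqref{coding}, $i\in U$.
\end{proof}

\section{Open problems}

We have not been able to remove tameness from Theorem~\ref{main} when $G$ has torsion. One obstacle is that the equivalence of $Xw=0$ and $X^{\mathsf T}Xw=0$ in Lemma~\ref{short} fails modulo $m$. A concrete test case is the following. Given finite arithmetic progressions in $\Z$, with all data in binary, is there a short certificate that they cover every integer an even number of times? This is a polynomial identity test of the kind that is solved with randomness in \cite{KL}.

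The exact complexity of $\KP(G\wr\Z)$ for finite, solvable, non-nilpotent $G$ also remains open. Theorem~\ref{classification} excludes membership in $\NP$ under NETH, but it does not give $\Sigma_2^p$-hardness.

\appendix

\section{Tame groups}\label{app}

As in \cite{GKLZ}, \emph{virtually special} means a finite extension of a subgroup of a graph group.

\begin{lem}
If $H$ is hyperbolic or virtually special, then $H$ is tame and $\ExpEq(H)\in\NP$.
\end{lem}
\begin{proof}
Let $H$ be hyperbolic. By \cite{Loh}, the solution set of a knapsack equation has a semilinear representation with polynomially bounded entries. Applied to $gg^x=1$ and $gg^x(h^{\pm1})^y=1$, this gives tameness. Now consider a system of exponent equations. After renaming variables, its solution set is an intersection of polynomially many such semilinear sets and sets of the form $\{x=y\}$. This intersection has a representation with exponentially bounded entries (see \cite[Section~2]{FGLZ}). A solution of that size can be guessed, and verified with the polynomial-time algorithm for the compressed word problem \cite{HLS}.

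Let $H$ be virtually special. By Kurosh's theorem, so is the free product $H*\langle c\rangle$ with an infinite cyclic group. A system $E_1=\dots=E_n=1$ is equivalent to the single equation $\prod_ic^iE_ic^{-i}=1$ over this group. Solvability of a single exponent equation over a virtually special group is in $\NP$ \cite{LZ}.

For tameness, take a normal subgroup of finite index $k$ that lies in a graph group. Torsion elements have order at most $k$. Let $g,h$ be commensurable and of infinite order. Since graph groups are orderable, $g^k=r^a$ and $h^k=r^b$ for some $r$ in the graph group \cite[Section~3.1]{FGLZ}. There, $|r^a|\ge|a|$ and $|r^b|\ge|b|$. So $|a|,|b|=O(|g|+|h|)$, and $g^{kb}=h^{ka}$.
\end{proof}

\begin{lem}
If $G$ is finitely generated abelian and $H$ is tame, then $G\wr H$ is tame.
\end{lem}
\begin{proof}
Let $m$ be the order of the torsion subgroup of $G$. The order of a torsion element $g$ divides $m\cdot\ord(\sigma(g))$. Now let $g,h$ be commensurable and of infinite order.

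Suppose $\sigma(g)$ and $\sigma(h)$ have finite order. Then powers of $g$ and $h$ with polynomially bounded exponents lie in the free abelian group $(mG)^{(H)}$. They are proportional vectors with polynomially bounded entries, which gives the required relation.

Otherwise both have infinite order. The pairs $(a,b)$ with $\sigma(g)^a=\sigma(h)^b$ then form a cyclic group, whose generator $(a,b)$ is polynomially bounded. We have $g^{ak}=h^{bk}$ for some $k\ge1$. With $z=\sigma(g)^a$, this says $[z]_k\cdot(\tau(g^a)-\tau(h^b))=0$. Multiplying by $1-z$ shows that the finitely supported map $\tau(g^a)-\tau(h^b)$ is invariant under $z^k$. It is therefore zero, and $g^a=h^b$.
\end{proof}

\end{document}
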